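\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathrm O}
\newcommand{\T}{\mathsf T}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\D}{\xrightarrow{\mathcal D}}

\title{A short proof of the weighted least-squares limit theorem\\
for unit-root INAR(2) processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

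\begin{abstract}
\citet{LI} found the joint limit law of the inverse-time weighted
least-squares (WLS) estimator in a unit-root INAR(2) model, in which the
intercept error is Gaussian and independent of the autoregressive errors. We
give a short proof that starts from the model equation and uses only textbook
results on martingales and diffusions. The autoregressive scores converge to
integrals against a Wiener process, in a filtration where the limiting
intercept score is known at time zero. Independence follows immediately. The
proof needs no branching construction and no earlier limit theorem for count
processes, and it treats all initial conditions and weighting offsets at once.
It also shows that finite innovation variance can replace the eighth-moment
assumption.
\end{abstract}

\section{Introduction}

In a count time series with a unit root, the conditional variance grows with
the level. Late observations then say little about the intercept, and ordinary
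least squares can fail to estimate it consistently. \citet{BIP}, hereafter
BIP, proved that this happens for the INAR(2) process
\begin{equation}
X_k=\alpha\circ X_{k-1}+\beta\circ X_{k-2}+\varepsilon_k,
\qquad \alpha,\beta\in(0,1),\qquad \varrho:=\alpha+\beta=1.
\label{eq:model}
\end{equation}
The innovations $\varepsilon_k$ are i.i.d.\ on $\mathbb Z_+$ with mean
$\mu>0$. The symbol $\circ$ stands for binomial thinning, carried out with
Bernoulli variables that are independent of one another and of the
innovations.

Weighting is the known remedy. For first-order Galton--Watson processes with
immigration, state-dependent weights go back to \citet{WW} and were studied
further by \citet{Lub}, while \citet{Lua} proposed the weights $1/k$.
\citet{LI}, hereafter LI, carried inverse-time weighting over to
\eqref{eq:model}. Their main theorem gives the joint limit of the three
estimators at rates $n$, $\sqrt n$, and $\sqrt{\log n}$. Its proof, the only
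one we know of, builds on a functional limit theorem of BIP and obtains the
independence of the intercept limit from the extinction of families in a
branching realization of the process.

This paper proves the same theorem directly, from two observations. First,
the weights are exactly what is needed to put the regressors and the noise on
a fixed scale. The weighted autoregressive scores are therefore martingales
with increments of order $n^{-1/2}$, uniformly down to the first observation.
Second, the intercept score is asymptotically determined by the first
$\lceil ns\rceil$ observations, however small $s>0$ is. Its limit can thus be
placed in the initial $\sigma$-field without disturbing the martingale
property of the other limits, and a Wiener process is independent of its
initial $\sigma$-field.

Several ingredients are borrowed. That the intercept score is generated near
time zero was pointed out by \citet{Lua}, and it underlies the blocking
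argument of LI. Both papers derive the marginal law of that score from the
martingale central limit theorem, as we do. From BIP we take the splitting of
the process into a unit-root and a stable part, the squaring of the stable
recursion, and the idea of stacking the noise and two scores into one
martingale. Writing a sum as a martingale plus a telescoping term is the
device of \citet{Gordin}. Proving tightness and then identifying limits by
their martingale properties is the method of \citet{SV}.

Section~\ref{sec:wls} states the theorem and its finite-variance extension and
compares the two proofs. Section~\ref{sec:conclusion} concludes. The theorem
is proved in Appendices~\ref{app:prelim}--\ref{app:main} and the extension in
Appendix~\ref{app:variance}.

\section{Weighted least-squares estimation}
\label{sec:wls}

Fix an initial pair $(X_{-1},X_0)\in\mathbb Z_+^2$ and an offset $\ell\geq0$.
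Put $V_k:=X_k-X_{k-1}$, $\F_k:=\sigma(X_{-1},\ldots,X_k)$, and
$M_k:=X_k-\E(X_k\mid\F_{k-1})$. Then \eqref{eq:model} becomes the regression
\begin{equation}
X_k=\varrho X_{k-1}-\beta V_{k-1}+\mu+M_k,
\label{eq:regression}
\end{equation}
with regressors $z_k:=(X_{k-1},-V_{k-1},1)^\T$.

\subsection{The estimator and its limit}

Let $w_k:=(k+\ell)^{-1}$ and $H_n:=\sum_{k=1}^nw_k=\log n+\OO(1)$. The WLS
estimator $(\widetilde\varrho_n,\widetilde\beta_n,\widetilde\mu_n)^\T$
minimizes $\sum_{k=1}^nw_k(X_k-z_k^\T\theta)^2$ over $\theta\in\R^3$. Its error
vector equals $A_n^{-1}d_n$ whenever $A_n$ is invertible, where
\[
A_n:=\sum_{k=1}^nw_kz_kz_k^\T,
\qquad
d_n:=\sum_{k=1}^nw_kz_kM_k.
\]
When $A_n$ is singular, any measurable choice of minimizer may be used.

To describe the limit, take standard Wiener processes $W$ and $\widetilde W$
and a variable
\[
Z\sim\mathcal N(0,\sigma_\mu^2),
\qquad \sigma_\mu^2:=\frac{2\alpha\beta\mu}{1+\beta},
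\]
all three mutually independent. Let $\X$ be the nonnegative strong solution of
\begin{equation}
d\X_t=\frac{\mu}{1+\beta}\,dt
+\frac{\sqrt{2\alpha\beta\,\X_t}}{1+\beta}\,dW_t,
\qquad \X_0=0,
\label{eq:CIR}
\end{equation}
and set $I_j:=\int_0^1t^{-1}\X_t^j\,dt$ for $j=1,2$. In particular,
$\widetilde W$ is independent of $(\X,W)$, and $Z$ of $(\X,W,\widetilde W)$.

\begin{theorem}[LI, Theorem 1]
\label{thm:main}
If $\E(\varepsilon_1^8)<\infty$, then $\PP(\det A_n=0)\to0$ and
\[
\begin{pmatrix}
n(\widetilde\varrho_n-1)\\[2mm]
\sqrt n\,(\widetilde\beta_n-\beta)\\[2mm]
\sqrt{H_n}\,(\widetilde\mu_n-\mu)
\end{pmatrix}
\D
\begin{pmatrix}
\sqrt{2\alpha\beta}\;I_2^{-1}\int_0^1t^{-1}\X_t^{3/2}\,dW_t\\[2mm]
\sqrt{\alpha(1+\beta)}\;I_1^{-1}\int_0^1t^{-1}\X_t\,d\widetilde W_t\\[2mm]
Z
\end{pmatrix}.
\]
\end{theorem}

Our proof allows $\E(\varepsilon_k^8)$ to grow like $k^4$. Truncating the
innovations at a multiple of $\sqrt k$ then weakens the moment condition.

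\begin{coro}[Finite variance suffices]
\label{cor:variance}
The conclusions of Theorem~\ref{thm:main} hold whenever
$\E(\varepsilon_1^2)<\infty$.
\end{coro}

\subsection{Comparison with the original proof}

Four parts of the argument of LI are no longer needed.

\begin{enumerate}
\item \emph{Imported theory.} LI start from BIP's joint functional limit of the
counts and the unweighted scores, and from BIP's moment bounds. We use neither
these results nor the scaling limit of \citet{BIP11}. The diffusion $\X$ is
identified in the same step as the scores.

\item \emph{Branching structure.} For independence, LI label individuals,
bound the survival probability of old families, and use two blocking times to
compare the process with a restarted copy. Here it suffices to let a test
function depend on $Z$ in the martingale identity~\eqref{eq:martingale}.

\item \emph{Cutoff at the origin.} LI insert the weights by summation by parts
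on $[\zeta,1]$, bound the initial segments, and let $\zeta\downarrow0$. We work
with the weighted martingale on all of $[0,1]$.

\item \emph{Transfer.} LI first take a zero start and $\ell=0$, then remove
these restrictions by a coupling and a perturbation bound. Here the initial
pair and the offset are absorbed into the constants.
\end{enumerate}

\section{Conclusion}
\label{sec:conclusion}

The mixed-rate limit of inverse-time WLS follows from a moment bound, two
telescoping arguments, and the identification of one continuous martingale.
In the proof of Theorem~\ref{thm:main}, thinning enters only through the
conditional mean, the conditional variance, and a bound on the eighth moment
of the noise. This suggests trying the same method on higher-order count
autoregressions, including those with no convenient genealogy.

\appendix
\numberwithin{equation}{section}

\section{Preliminary results}
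\label{app:prelim}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\OO_p(r)$ for a term whose
$L^p$ norm is at most $Cr$. The constant $C$ may depend on the model, the
initial pair, and $\ell$, but never on $n$ or on a time index. Apart from the
theorems of Prokhorov and Skorokhod, we use five standard facts.

\begin{enumerate}
\item[(F1)] For $p\geq2$, martingale differences $\xi_k$ satisfy
$\|\sum_k\xi_k\|_p^2\leq C_p\sum_k\|\xi_k\|_p^2$. This is Burkholder's
inequality \citep[Theorem~2.10]{HH} followed by Minkowski's.

\item[(F2)] Let $(\xi_{n,k})_{k\leq n}$ be $(\F_k)$-martingale differences. If
$\sum_k\E(\xi_{n,k}^2\mid\F_{k-1})$ tends in probability to a constant
$\sigma^2$ and $\sum_k\E(\xi_{n,k}^4)\to0$, then
$\sum_k\xi_{n,k}\D\mathcal N(0,\sigma^2)$ \citep[Corollary~3.1]{HH}.

\item[(F3)] Continuous processes with $Y_0^{(n)}=0$ and
$\|Y_t^{(n)}-Y_s^{(n)}\|_4\leq C|t-s|^{1/2}$ are tight in $C([0,1],\R^d)$
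\citep[Theorem~XIII.1.8]{RY}.

\item[(F4)] Let $Y$ be a continuous $\R^d$-valued martingale with $Y_0=0$ and
quadratic covariation $\int_0^t\Gamma_s\Gamma_s^\T\,ds$, where $\Gamma$ is a
predictable $d\times r$ matrix. On an extension of the filtered space,
$Y_t=\int_0^t\Gamma_s\,dB_s$ for an $r$-dimensional standard Wiener process $B$
relative to the extended filtration \citep[Theorem~II.7.1$'$]{IW}.

\item[(F5)] Every solution of \eqref{eq:CIR}, on any filtered space, is the
strong solution driven by $W$ (Yamada--Watanabe; see
\citealp[Theorems~IX.1.7 and~IX.3.5]{RY}).
\end{enumerate}

Through Appendix~\ref{app:main}, the independent innovations need not be
identically distributed. We use only
\begin{equation}
\E(\varepsilon_k)=\mu,\qquad \Var(\varepsilon_k)\leq C,\qquad
\|\varepsilon_k\|_8\leq C\sqrt k,
\label{eq:innovations}
\end{equation}
which holds under the hypothesis of Theorem~\ref{thm:main}.

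Put $U_k:=X_k+\beta X_{k-1}$. By \eqref{eq:regression} with $\varrho=1$,
\begin{equation}
U_k=U_{k-1}+\mu+M_k,\qquad
V_k=-\beta V_{k-1}+\mu+M_k,\qquad
(1+\beta)X_k=U_k+\beta V_k.
\label{eq:UV}
\end{equation}
Let $\kappa:=2\alpha\beta$ and $c:=\kappa/(1-\beta^2)$. The proof is carried
out in the rescaled variables
\[
x_k:=w_kX_{k-1},\qquad
v_k:=\sqrt{w_k}\,V_{k-1},\qquad
m_k:=\sqrt{w_k}\,M_k,\qquad
q_k:=\E(m_k^2\mid\F_{k-1}).
\]
Both $x_k$ and $v_k$ are $\F_{k-1}$-measurable. For sample size $n$ we also
write $t_k:=(k+\ell)/n$.

\begin{lemma}[Rescaled dynamics]
\label{lem:moments}
The sequences $(x_k)$, $(v_k)$, and $(m_k)$ are bounded in $L^8$. Up to errors
$\OO_8(k^{-1/2})$,
\begin{equation}
x_{k+1}=x_k,\qquad v_{k+1}=-\beta v_k+m_k,\qquad q_k=\kappa x_k.
\label{eq:dynamics}
\end{equation}
\end{lemma}

\begin{proof}
The number $b_n:=n+\max_{0\leq k\leq n}\|U_k\|_8$ is finite because
$X_k\leq X_{k-1}+X_{k-2}+\varepsilon_k$. Given $\F_{k-1}$, the variable $M_k$
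is $\varepsilon_k-\mu$ plus a sum of $X_{k-1}+X_{k-2}\leq U_{k-1}/\beta$
independent centered Bernoulli variables. Applying (F1) conditionally gives
\[
\|M_k\|_8^2\leq C(k+\|U_{k-1}\|_4)\leq Cb_n,\qquad k\leq n.
\]
Applying it to $U_k=U_0+\mu k+\sum_{j\leq k}M_j$ then gives
$b_n\leq Cn+C\sqrt{nb_n}$, so $b_n\leq Cn$. Hence $\|X_k\|_8\leq Ck$ and
$\|M_k\|_8\leq C\sqrt k$ for $k\geq1$. Since $\beta<1$, iterating the
recursion for $V_k$ yields $\|V_k\|_8\leq C\sqrt k$. This proves boundedness.
The relations \eqref{eq:dynamics} now follow from the identities
\begin{align*}
x_{k+1}-x_k&=w_{k+1}(V_k-x_k),\\
v_{k+1}&=\sqrt{1-w_{k+1}}\,(-\beta v_k+m_k+\mu\sqrt{w_k}),\\
q_k&=w_k\{\alpha\beta(2X_{k-1}-V_{k-1})+\Var(\varepsilon_k)\}.\qedhere
\end{align*}
\end{proof}

\section{Auxiliary weighted-sum estimates}

Against a slowly changing multiplier, $v_k$ averages to zero and $v_k^2$
averages to $cx_k$.

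\begin{lemma}[Averaging of the stable component]
\label{lem:averaging}
Let $g_k$ be one of $1$, $x_k$, $\sqrt{t_k}\,x_k$, and $\sqrt{t_k}\,x_k^2$. For
all $j\leq n$,
\[
\frac1n\sum_{k=1}^jg_kv_k=\OO_2(n^{-1/2}),
\qquad
\frac1n\sum_{k=1}^jg_k(v_k^2-cx_k)=\OO_2(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
The relation for $v_{k+1}$ in \eqref{eq:dynamics}, its square, and the
relation for $q_k$ give
\begin{align*}
(1+\beta)v_k&=v_k-v_{k+1}+m_k+\OO_4(k^{-1/2}),\\
(1-\beta^2)(v_k^2-cx_k)
&=v_k^2-v_{k+1}^2+(m_k^2-q_k-2\beta v_km_k)+\OO_4(k^{-1/2}).
\end{align*}
Each right-hand side has the form $y_k-y_{k+1}+\xi_k+\OO_4(k^{-1/2})$, where
$y_k$ and the martingale differences $\xi_k$ are bounded in $L^4$. By
Lemma~\ref{lem:moments}, $g_k=\OO_4(1)$ and $g_{k+1}-g_k=\OO_4(k^{-1/2})$ for
$k\leq n$. After multiplication by $g_k$, the right-hand side is therefore
\[
(g_ky_k-g_{k+1}y_{k+1})+g_k\xi_k+\OO_2(k^{-1/2}).
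\]
Sum over $k\leq j$. The first term telescopes to $\OO_2(1)$. The terms
$g_k\xi_k$ are orthogonal, since $g_k$ is $\F_{k-1}$-measurable, so they
contribute $\OO_2(\sqrt n)$. The remainders also contribute $\OO_2(\sqrt n)$.
\end{proof}

For the intercept score, put $Z_{n,j}:=H_n^{-1/2}\sum_{k=1}^j\sqrt{w_k}\,m_k$
and $Z_n:=Z_{n,n}$.

\begin{lemma}[Intercept score]
\label{lem:intercept}
We have $\|Z_n-Z_{n,\lceil ns\rceil}\|_2\to0$ for every $s\in(0,1]$, and
$Z_n\D\mathcal N(0,\sigma_\mu^2)$.
\end{lemma}

\begin{proof}
By orthogonality, $\|Z_n-Z_{n,j}\|_2^2\leq C(H_n-H_j)/H_n$. This proves the
first claim, since $H_n-H_{\lceil ns\rceil}\leq\log(1/s)$. Taking $j=0$ gives
$Z_n=\OO_2(1)$.

Let $u_k:=w_kU_{k-1}=(1+\beta)x_k-\beta\sqrt{w_k}\,v_k$. From \eqref{eq:UV} and
$w_k-w_{k+1}=w_kw_{k+1}$ we get $u_{k+1}-u_k=w_k(\mu+M_k-u_{k+1})$. Summing,
\[
\sum_{k=1}^nw_ku_{k+1}=\mu H_n+\sqrt{H_n}\,Z_n+u_1-u_{n+1}
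=\mu H_n+\OO_2(\sqrt{H_n}).
\]
By \eqref{eq:dynamics}, $q_k=\kappa u_{k+1}/(1+\beta)+\OO_8(k^{-1/2})$, and
$\sum_kw_kk^{-1/2}<\infty$. Hence
$H_n^{-1}\sum_{k\leq n}w_kq_k\to\kappa\mu/(1+\beta)=\sigma_\mu^2$ in $L^2$.
Also $H_n^{-2}\sum_{k\leq n}w_k^2\,\E(m_k^4)\to0$, so (F2) applies.
\end{proof}

\section{Joint limit of the design and the score}

\begin{proposition}
\label{prop:joint}
Let $D_n:=\diag(n^{-1},n^{-1/2},H_n^{-1/2})$. Jointly,
\[
D_nA_nD_n\D\diag(I_2,\,cI_1,\,1),
\qquad
D_nd_n\D
\begin{pmatrix}
\sqrt\kappa\int_0^1t^{-1}\X_t^{3/2}\,dW_t\\[1mm]
\sqrt{\kappa c}\int_0^1t^{-1}\X_t\,d\widetilde W_t\\[1mm]
Z
\end{pmatrix}.
\]
\end{proposition}

\begin{proof}
For $j\leq n$, define a martingale and its predictable covariation by
\[
S_j:=\frac1{\sqrt n}\sum_{k=1}^jh_km_k,
\qquad
Q_j:=\frac1n\sum_{k=1}^jq_kh_kh_k^\T,
\qquad
h_k:=(\sqrt{t_k},\ \sqrt{t_k}\,x_k,\ -v_k)^\T.
\]
The first coordinate of $S_j$ is $n^{-1}\sum_{k\leq j}M_k$. The last two
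coordinates of $S_n$, followed by $Z_n$, form the vector $D_nd_n$.

\medskip\noindent\emph{Step 1: Tightness.}
Let $Y^{(n)}$ be the linear interpolation of $Y^{(n)}_{j/n}:=S_j$. For $s<t$,
we have $Y^{(n)}_t-Y^{(n)}_s=n^{-1/2}\sum_k\lambda_kh_km_k$ with constants
$\lambda_k\in[0,1]$ summing to $n(t-s)$. Since $h_km_k=\OO_4(1)$, (F1) gives
\begin{equation}
\|Y^{(n)}_t-Y^{(n)}_s\|_4\leq C(t-s)^{1/2}.
\label{eq:increments}
\end{equation}
By (F3) and Lemma~\ref{lem:intercept}, $(Y^{(n)},Z_n)$ is tight in
$C([0,1],\R^3)\times\R$. It suffices to prove the proposition along an
arbitrary subsequence on which this pair converges in law. Call the limit
$(Y,Z)$. Then $Z\sim\mathcal N(0,\sigma_\mu^2)$.

By Skorokhod's theorem we may take the convergence to be almost sure. The first
coordinate of $Y^{(n)}$ determines $M_1,\ldots,M_n$ and hence
$X_1,\ldots,X_n$. Each $n$ thus has its own copy of the sample and of
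$(\F_k)_{k\leq n}$, to which all earlier estimates apply, and we keep the same
notation. Writing $Y^1$ for the first coordinate of $Y$, we \emph{define}
\[
\X_t:=(\mu t+Y^1_t)/(1+\beta).
\]
Step 4 will show that this process solves \eqref{eq:CIR}.

\medskip\noindent\emph{Step 2: Riemann sums.}
Fix $s\in(0,1]$ and let $k=\lceil ns\rceil$. By \eqref{eq:UV} and
$V_{k-1}=\OO_8(\sqrt n)$,
\[
(1+\beta)t_kx_k
=\frac{U_0+\mu(k-1)+\beta V_{k-1}}n+\frac1n\sum_{j<k}M_j
\longrightarrow\mu s+Y^1_s
\]
in probability. Thus $x_{\lceil ns\rceil}\to\X_s/s$ in probability. In
particular $\X\geq0$, and $\|\X_s/s\|_8\leq C$ by Fatou's lemma.

Let $f(t,x)$ be a polynomial of degree at most three in $x$. The difference
$f(t_{\lceil ns\rceil},x_{\lceil ns\rceil})-f(s,\X_s/s)$ tends to zero in
probability and is bounded in $L^2$, uniformly in $n$ and $s$. Its $L^1$ norm
is therefore bounded and tends to zero for each $s$. Integrating over $s$, we
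obtain
\begin{equation}
\frac1n\sum_{k=1}^{\lceil nt\rceil}f(t_k,x_k)
\xrightarrow{L^1}\int_0^tf(s,\X_s/s)\,ds,
\qquad t\in[0,1].
\label{eq:riemann}
\end{equation}

\medskip\noindent\emph{Step 3: Design and covariation.}
The $(3,3)$ entry of $D_nA_nD_n$ is one. Its $(1,3)$ and $(2,3)$ entries are
$n^{-1}H_n^{-1/2}\sum_{k\leq n}x_k$ and
$-(nH_n)^{-1/2}\sum_{k\leq n}\sqrt{w_k}\,v_k$, both $\OO_2(H_n^{-1/2})$ by the
triangle inequality. Lemma~\ref{lem:averaging} and \eqref{eq:riemann} give the
limit of its upper left block:
\[
\frac1n\sum_{k=1}^n
\begin{pmatrix}
t_kx_k^2&-\sqrt{t_k}\,x_kv_k\\
-\sqrt{t_k}\,x_kv_k&v_k^2
\end{pmatrix}
\xrightarrow{L^1}
\begin{pmatrix}I_2&0\\0&cI_1\end{pmatrix}.
\]
Similarly, replacing $q_k$ by $\kappa x_k$ according to \eqref{eq:dynamics}
and then applying Lemma~\ref{lem:averaging} to the last row and column gives
\[
Q_j=\frac\kappa n\sum_{k=1}^j
\begin{pmatrix}
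t_kx_k&t_kx_k^2&0\\
t_kx_k^2&t_kx_k^3&0\\
0&0&cx_k^2
\end{pmatrix}
+\OO_2(n^{-1/2}).
\]
Hence, by \eqref{eq:riemann},
\begin{equation}
Q_{\lceil nt\rceil}\xrightarrow{L^1}\int_0^t\Gamma_s\Gamma_s^\T\,ds,
\qquad
\Gamma_s:=\sqrt\kappa
\begin{pmatrix}
\X_s^{1/2}&0\\
s^{-1}\X_s^{3/2}&0\\
0&\sqrt c\,s^{-1}\X_s
\end{pmatrix},
\qquad \Gamma_0:=0.
\label{eq:bracket}
\end{equation}

\medskip\noindent\emph{Step 4: Identification and independence.}
Let $\G_t:=\sigma(Z;\,Y_s,\ s\leq t)$, so that $Z$ is $\G_0$-measurable. Let
$N^{(n)}_j$ be any entry of $S_j$ or of $S_jS_j^\T-Q_j$, and let $N_t$ be the
matching entry of $Y_t$ or of $Y_tY_t^\T-\int_0^t\Gamma_s\Gamma_s^\T\,ds$. Then
$N^{(n)}$ is an $(\F_j)$-martingale. Moreover,
$N^{(n)}_{\lceil nt\rceil}\to N_t$ in $L^1$, by the uniform convergence of
$Y^{(n)}$, the $L^4$ bound \eqref{eq:increments}, and \eqref{eq:bracket}.

Fix $0<s<t\leq1$ and a bounded continuous function $\phi$ on
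$\R\times C([0,s],\R^3)$. Both $Z_{n,\lceil ns\rceil}$ and $Y^{(n)}|_{[0,s]}$
are $\F_{\lceil ns\rceil}$-measurable, and $Z_{n,\lceil ns\rceil}\to Z$ in
probability by Lemma~\ref{lem:intercept}. Therefore
\begin{equation}
\E\bigl[(N_t-N_s)\,\phi(Z,Y|_{[0,s]})\bigr]
=\lim_n\E\bigl[(N^{(n)}_{\lceil nt\rceil}-N^{(n)}_{\lceil ns\rceil})\,
\phi(Z_{n,\lceil ns\rceil},Y^{(n)}|_{[0,s]})\bigr]=0.
\label{eq:martingale}
\end{equation}
Thus $\E(N_t\mid\G_s)=N_s$ for $s>0$. This extends to $s=0$, because
\eqref{eq:increments} and $\|\X_s/s\|_8\leq C$ give $\|N_s\|_1\leq C\sqrt s$.
So $Y$ is a continuous martingale with quadratic covariation
$\int_0^t\Gamma_s\Gamma_s^\T\,ds$ relative to $(\G_t)$, and by continuity also
relative to its usual augmentation.

By (F4), $Y_t=\int_0^t\Gamma_s\,dB_s$, where $B=(W,\widetilde W)^\T$ is a
standard Wiener process for a filtration in which $Z$ is measurable at time
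zero. Consequently $W$, $\widetilde W$, and $Z$ are mutually independent. The
first row of this representation says that $\X$ solves \eqref{eq:CIR}, so by
(F5) it is the strong solution driven by $W$. The other two rows, at $t=1$,
identify the almost sure limit of $D_nd_n$ as the stated vector. By Step 3,
$D_nA_nD_n$ converges in probability on the same space, so the convergence is
joint.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
The bound $\|\X_s/s\|_8\leq C$ shows that all integrals in the theorem are
well defined and finite. On the event $\{I_1I_2=0\}$, the continuous
nonnegative process $\X$ vanishes on $[0,1]$. Almost surely on that event the
stochastic integral in \eqref{eq:CIR} vanishes too, which forces
$\X_1=\mu/(1+\beta)>0$. Hence $I_1I_2>0$ almost surely, and the limiting design
matrix in Proposition~\ref{prop:joint} is invertible. The portmanteau theorem
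gives $\PP(\det A_n=0)\to0$.

When $A_n$ is invertible, the normalized error vector equals
$(D_nA_nD_n)^{-1}D_nd_n$. Proposition~\ref{prop:joint} and the continuous
mapping theorem give the stated limit, since
$\sqrt{\kappa c}/c=\sqrt{1-\beta^2}=\sqrt{\alpha(1+\beta)}$.
\end{proof}

\section{Proof of Corollary~\ref{cor:variance}}
\label{app:variance}

\begin{proof}
We use the classical truncation at order $\sqrt k$, adjusted to preserve the
mean. Let $a:=\E(\varepsilon_1^2)$, fix $K\geq\sqrt a$, and put
\[
L_k:=\lceil K\sqrt k\rceil,
\qquad
p_k:=L_k^{-1}\,\E(\varepsilon_1\mathbf 1_{\{\varepsilon_1>L_k\}})
\leq aL_k^{-2}\leq1.
\]
Take Bernoulli variables $\eta_k$ with means $p_k$, independent of one another
and of everything else, and define
$\varepsilon_k':=\varepsilon_k\mathbf 1_{\{\varepsilon_k\leq L_k\}}+L_k\eta_k$.
These variables are independent and $\mathbb Z_+$-valued, with mean $\mu$,
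variance at most $2a$, and $\varepsilon_k'\leq2L_k$. They satisfy
\eqref{eq:innovations}. The conclusions of Theorem~\ref{thm:main} therefore
hold for the process $X'$ built from them with the same initial pair and
thinning variables as $X$, and the limit law does not depend on $K$.

Since $\PP(\varepsilon_k>L_k)\leq p_k$,
\[
\PP(X_k'\neq X_k\text{ for some }k)
\leq2\sum_{k\geq1}p_k
\leq2\,\E\Biggl(\varepsilon_1\sum_{1\leq k<\varepsilon_1^2/K^2}
\frac1{K\sqrt k}\Biggr)
\leq\frac{4a}{K^2}.
\]
The laws of any statistic computed from $X$ and from $X'$ thus differ by at
most $4a/K^2$ in total variation, uniformly in $n$. Letting $n\to\infty$ and
then $K\to\infty$ proves both conclusions for $X$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barczy et~al.(2011)]{BIP11}
Barczy, M., Isp\'any, M., and Pap, G. (2011).
Asymptotic behavior of unstable INAR($p$) processes.
\emph{Stochastic Processes and their Applications}, 121, 583--608.

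\bibitem[Barczy et~al.(2014)]{BIP}
Barczy, M., Isp\'any, M., and Pap, G. (2014).
Asymptotic behavior of conditional least squares estimators for unstable
integer-valued autoregressive models of order 2.
\emph{Scandinavian Journal of Statistics}, 41, 866--892.

\bibitem[Gordin(1969)]{Gordin}
Gordin, M.~I. (1969).
The central limit theorem for stationary processes.
\emph{Soviet Mathematics Doklady}, 10, 1174--1176.

\bibitem[Hall and Heyde(1980)]{HH}
Hall, P. and Heyde, C.~C. (1980).
\emph{Martingale Limit Theory and Its Application}. Academic Press.

\bibitem[Ikeda and Watanabe(1989)]{IW}
Ikeda, N. and Watanabe, S. (1989).
\emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed.
North-Holland.

\bibitem[Lu(2026a)]{Lua}
Lu, Y. (2026a).
Estimation of the intercept parameter in integrated Galton--Watson processes.
arXiv:2601.06317.

\bibitem[Lu(2026b)]{Lub}
Lu, Y. (2026b).
Drift inference for unit-root Galton--Watson processes with immigration.
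arXiv:2609.17999.

\bibitem[Lu and Isp\'any(2026)]{LI}
Lu, Y. and Isp\'any, M. (2026).
Consistent intercept estimation and inference for unit-root INAR(2) processes.
arXiv:2609.23339.

\bibitem[Revuz and Yor(1999)]{RY}
Revuz, D. and Yor, M. (1999).
\emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

\bibitem[Stroock and Varadhan(1979)]{SV}
Stroock, D.~W. and Varadhan, S.~R.~S. (1979).
\emph{Multidimensional Diffusion Processes}. Springer.

\bibitem[Wei and Winnicki(1990)]{WW}
Wei, C.~Z. and Winnicki, J. (1990).
Estimation of the means in the branching process with immigration.
\emph{Annals of Statistics}, 18, 1757--1773.

\end{thebibliography}

\end{document}
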